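\documentclass[UKenglish]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tikz}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Splitting}{\textsc{$\alpha$-Necklace-Splitting}\xspace}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\title{Unfairly Splitting Separable Necklaces by Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the unfair Necklace Splitting problem, a necklace with $n$ types of jewels has to be cut at $n$ places so that one of two thieves receives a prescribed number of jewels of each type. Schnider, Stalder and Weber [STACS'25] proved that this can be done in polynomial time if the necklace is $n$-separable. Their proof combines several reduction rules, a classification of the irreducible necklaces, and an algorithm for integer programs of bounded treewidth. We give a short, self-contained proof with the same running time. It consists of one inequality about depth-first search trees and one dynamic program. The argument applies unchanged to $(n-1+\ell)$-separable necklaces and shows that the problem is fixed-parameter tractable in $\ell$, which they left open.
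\end{abstract}

\section{Introduction}
By the \emph{Ham Sandwich theorem}~\cite{ST}, one hyperplane suffices to bisect $n$ point sets in $\Reals^n$. For points on the moment curve this becomes the \emph{Necklace Splitting theorem}~\cite{Alon,AW,GW}: two thieves can share a necklace with $n$ types of jewels evenly using $n$ cuts. Finding the promised solution is \textsf{PPA}-complete in both settings, and the hardness of the first problem is inherited from the second~\cite{FG}.

If the point sets are \emph{well-separated}, the \emph{$\alpha$-Ham Sandwich theorem}~\cite{SZ,BHHSW} allows us to prescribe how many points are cut off from each set. The corresponding search problem lies in the class \textsf{UEOPL}~\cite{CCM}, and one might hope that necklaces again supply the hard instances. Borzechowski, Schnider and Weber~\cite{BSW} identified the necklaces whose lifts to the moment curve are well-separated, called them \emph{$n$-separable}, and showed how to split them fairly in polynomial time. Schnider, Stalder and Weber~\cite{SSW} then ruled out this route to hardness by giving a polynomial-time algorithm for arbitrary prescribed shares. The purpose of this paper is to give a simpler proof of their theorem.

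\subsection{Results}
We first recall the problem, following~\cite{BSW,SSW}.

\begin{definition}[Necklace]
A \emph{necklace} $C$ consists of pairwise disjoint, non-empty finite sets $C_1,\ldots,C_n\subset\Reals$. The elements of $C_i$ are the \emph{beads} of \emph{colour} $i$. We write $N$ for the total number of beads, and assume that they are given in sorted order.
\end{definition}

\begin{definition}[Separability]
A necklace is \emph{$k$-separable} if for every set $A$ of colours there are $k$ points, none of them a bead, that divide $\Reals$ into intervals which alternately contain only colours in $A$ and only colours outside $A$.
\end{definition}

\begin{definition}[$\alpha$-Cut]\label{def:cut}
Choose a \emph{cut point} $s_i\in C_i$ for each colour $i$, and let $\pi$ be the permutation with $s_{\pi(1)}<\dots<s_{\pi(n)}$. The cut points divide $\Reals$ into $n+1$ closed intervals. Label these alternately $+$ and $-$, giving the leftmost one the label $\sgn(\pi)$. The cut points form an \emph{$\alpha$-cut}, where $\alpha=(\alpha_1,\ldots,\alpha_n)$, if for each $i$ exactly $\alpha_i$ beads of $C_i$ lie in an interval labelled $+$.
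\end{definition}

An $n$-separable necklace has exactly one $\alpha$-cut for each $\alpha$ with $1\le\alpha_i\le|C_i|$. This follows from the $\alpha$-Ham Sandwich theorem, see~\cite{SSW}. The problem \Splitting asks for this cut, given $C$ and $\alpha$.

\begin{theorem}[Schnider, Stalder and Weber~\cite{SSW}]\label{thm:main}
\Splitting can be solved in time $\bigO(nN)$.
\end{theorem}

We obtain Theorem~\ref{thm:main} as the case $\ell=1$ of the following statement.

\begin{theorem}\label{thm:fpt}
Given an $(n-1+\ell)$-separable necklace with $n$ colours and a vector $\alpha$, one can find an $\alpha$-cut, or decide that there is none, in time $\bigO((\ell+1)\,4^{\ell}\,nN)$.
\end{theorem}

Whether such a fixed-parameter algorithm exists was left open in the conclusion of~\cite{SSW}. Our proof uses no result from~\cite{BSW} or~\cite{SSW}, and it does not use the $\alpha$-Ham Sandwich theorem.

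\subsection{Related Work}
The closest work is~\cite{SSW}, which contains the only previous proof of Theorem~\ref{thm:main} that we know of. It is also shown there that deciding the existence of an $\alpha$-cut is \textsf{NP}-complete for unrestricted necklaces; we do not revisit that result. For fair splitting, an algorithm that is fixed-parameter tractable in $\ell$ was given in~\cite{BSW}.

We borrow several ideas. The walk graph and the link between its cuts and separability come from~\cite{BSW}. Describing a solution by signs between the beads is the idea behind the cut labellings of~\cite{SSW}, and both papers slide a cut point along consecutive beads of one colour. Our Lemma~\ref{lem:runs} is proved by the standard method of flipping the sides of bipartite subgraphs, which Gutin and Yeo~\cite{GY} apply to depth-first search trees to strengthen the max-cut bound of Poljak and Turz\'ik~\cite{PT}. In graph terms, $\ell$ is the excess of the maximum cut over the size of a spanning tree, a parameter studied by Madathil, Saurabh and Zehavi~\cite{MSZ}. Keeping one partial solution for each boundary behaviour is the usual scheme of dynamic programming on trees~\cite{Cygan}.

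\subsection{Proof Techniques}
The proof in~\cite{SSW} shrinks the necklace until no reduction rule applies. An extended case analysis then determines the walk graph of what remains. This structure is used to bound the treewidth of an integer linear program, which is solved by an algorithm of Jansen and Kratsch~\cite{JK}.

We work on the original necklace and take a depth-first search tree of its walk graph. The colours of any subtree occupy some stretches of the necklace, which we call \emph{runs}. For an $n$-separable necklace, a single max-cut estimate shows that among the subtrees hanging from a vertex, one may have two runs and all others have just one. A subtree with $t$ colours contains exactly $t$ cut points. So if it has just one run, we know in advance whether the thief changes across that run. As a result, once the cut point of a colour is chosen, at most three more bits determine who receives each bead of that colour. We try all possibilities, working from the leaves to the root.

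\section{Preliminaries}
Throughout, $C$ is an $(n-1+\ell)$-separable necklace and $\alpha$ is fixed. Removing the beads from $\Reals$ leaves $N+1$ open intervals, the \emph{gaps}. Each bead \emph{touches} the two gaps next to it. The \emph{ends} of a set of consecutive beads are the gap immediately to its left and the gap immediately to its right.

\begin{definition}[Walk graph~\cite{BSW}]
The \emph{walk graph} $G$ is the multigraph on the colours $1,\ldots,n$ that has one edge $\{u,v\}$ for each gap between a bead of colour $u$ and a bead of colour $v\neq u$.
\end{definition}

The graph $G$ is connected, because reading the necklace traces a walk through all its vertices. To separate a set $A$ of colours from the rest, we need a point in every gap whose edge leaves $A$. This gives the only consequence of separability that we use.

\begin{observation}\label{obs:maxcut}
However the vertices of $G$ are divided into two sides, at most $n-1+\ell$ edges join the two sides.
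\end{observation}

A \emph{labelling} assigns $+$ or $-$ to each gap in some set of gaps. We identify these labels with $\pm1$.

\begin{definition}[Satisfied colour]
A labelling \emph{satisfies} colour $v$ if it is defined on all gaps touching $C_v$ and
\begin{itemize}
\item exactly one bead of $C_v$, its \emph{cut point} $s_v$, touches two gaps with different labels, and
\item exactly $\alpha_v$ beads of $C_v$ touch a gap labelled $+$.
\end{itemize}
\end{definition}

The \emph{sign} of a word of distinct colours is $(-1)^m$, where $m$ is its number of inversions. Giving each gap the label of the interval containing it, we can rephrase Definition~\ref{def:cut} as follows.

\begin{observation}\label{obs:labelling}
Points $s_1,\ldots,s_n$ form an $\alpha$-cut if and only if they are the cut points of a labelling of all gaps that satisfies every colour and gives the leftmost gap the sign of the word $\pi(1)\cdots\pi(n)$.
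\end{observation}

\section{Tractability of the Search Problem}
In this section we prove Theorem~\ref{thm:fpt}. We first bound the number of runs of a subtree, then describe how solutions for subtrees fit together, and finally give the algorithm.

\subsection{Subtrees Have Few Runs}
Let $T$ be a depth-first search tree of $G$, rooted at the colour $\rho$ of the leftmost bead. Recall that every edge of $G$ then joins a vertex to one of its ancestors in $T$. For a colour $v$, let $\ch(v)$ be its set of children, let $T_v$ be the set of its descendants including $v$, and let $B_v:=\bigcup_{u\in T_v}C_u$. A \emph{run} of $B_v$ is a maximal set of consecutive beads that all belong to $B_v$. We write $r_v$ for the number of runs of $B_v$.

\begin{lemma}\label{lem:runs}
For every colour $v$ we have $\sum_{w\in\ch(v)}(r_w-1)\le\ell$. In particular, $r_w\le\ell+1$ for every colour $w$.
\end{lemma}
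\begin{proof}
Delete from $T$ the $d$ edges between $v$ and its children. This leaves a forest with $n-1-d$ edges. Divide the colours into two sides so that all edges of this forest cross between the sides.

Let $w$ be a child of $v$. The leftmost bead is not in $B_w$, so every run of $B_w$ has a bead to its left, and every run except possibly the last has a bead to its right. Hence at least $2r_w-1$ edges of $G$ leave $T_w$. All of them go to $v$ or to an ancestor of $v$. Moving every vertex of $T_w$ to the other side turns the crossing edges among them into non-crossing ones and vice versa, and affects no other edge. We can therefore arrange, for all children $w$ at once, that at least half of the edges leaving $T_w$ cross, which is at least $r_w$ of them. Observation~\ref{obs:maxcut} now gives
\[
n-1-d+\sum_{w\in\ch(v)}r_w\;\le\;n-1+\ell,
\]
which is the first claim. The second follows because all terms $r_w-1$ are non-negative and $r_\rho=1$.
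\end{proof}

\subsection{Gluing Solutions}
\begin{definition}[Solution, type]
A \emph{solution at $v$} is a labelling $\lambda$ of the gaps touching $B_v$ that satisfies every colour in $T_v$. Its \emph{word} lists the colours of $T_v$ in the left-to-right order of their cut points, and $\sgn(\lambda)$ is the sign of this word. The \emph{type} of $\lambda$ consists of $\sgn(\lambda)$ and the labels on the ends of the runs of $B_v$.
\end{definition}

Each run of $B_v$ is a concatenation of \emph{pieces}, where a piece is either a single bead of $C_v$ or a run of $B_w$ for a child $w$ of $v$. The \emph{frame} of $v$ is the set of ends of these pieces; see Figure~\ref{fig:example}. It contains all gaps touching $C_v$ and the ends of all runs of $B_v$. Any gap that touches $B_v$ and is not in the frame lies between two beads of the same run of some $B_w$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
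\node (a) at (0,0) {$a$};
\node (b) at (1.2,0) {$b$};
\node (c) at (2.4,0) {$c$};
\node (d) at (3.6,0) {$d$};
\node (e) at (4.8,0) {$e$};
\node (f) at (2.4,-1.1) {$f$};
\draw[very thick] (a)--(b) (b)--(c) (c)--(d) (d)--(e) (c)--(f);
\draw (a) to[bend left=40] (c);
\draw (c) to[bend left=40] (e);
\draw (a) to[bend right=20] (f);
\node at (10,-0.3) {$a\;\;\;b\;\;\big|\;\;c\;\;\big|\;\;d\;\;\;e\;\;\big|\;\;c\;\;\big|\;\;f\;\;\big|\;\;a\;\;\big|\;\;c\;\;\big|$};
\end{tikzpicture}
\caption{The $6$-separable necklace $abcdecfac$ and its walk graph, with $T$ in bold and root $a$. The runs of $B_c$ are $cdecf$ and $c$, and the bars mark the frame of $c$. In any solution at $c$, the label changes across the piece $f$ and does not change across the piece $de$.}
\label{fig:example}
\end{figure}

Suppose that $\varphi$ is a labelling of the frame that satisfies $v$, and that for each child $w$ we have a solution $\lambda_w$ at $w$ that agrees with $\varphi$ on the ends of the runs of $B_w$. The domains of these labellings overlap only in such ends. Their union is thus a solution at $v$, which we say is \emph{glued} from $\varphi$ and the $\lambda_w$. Conversely, every solution at $v$ is glued from its own restrictions.

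We say that a piece \emph{switches} if its two ends have different labels. In a solution, this happens exactly if the piece contains an odd number of cut points. As $B_w$ contains $|T_w|$ cut points, the restriction of any solution at $v$ to the frame is admissible in the following sense.

\begin{definition}[Admissible labelling]
A labelling of the frame of $v$ is \emph{admissible} if it satisfies $v$ and, for each child $w$, the number of switching runs of $B_w$ has the same parity as $|T_w|$.
\end{definition}

A \emph{component} of $C_v$ is a maximal set of consecutive beads of colour $v$. Let $k_v$ be the number of these components.

\begin{lemma}\label{lem:admissible}
The frame of $v$ has at most $2\cdot4^\ell k_v$ admissible labellings, and they can be listed in time $\bigO(N)$ for each of these $2\cdot4^\ell k_v$ possibilities.
\end{lemma}
\begin{proof}
We choose
\begin{enumerate}
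\item the label on the left end of each run of $B_v$, in $2^{r_v}\le2^{\ell+1}$ ways,
\item the switching runs of each child, subject to the parity condition, in $\prod_{w\in\ch(v)}2^{r_w-1}\le2^\ell$ ways, and
\item the component $K$ of $C_v$ that contains the cut point $s_v$, in $k_v$ ways.
\end{enumerate}
Both inequalities are Lemma~\ref{lem:runs}. Walking through each run of $B_v$ from left to right, these choices determine all labels of the frame except those between two beads of $K$. The position of $s_v$ in $K$ determines the rest. The ends of $K$ have different labels, and as $s_v$ moves from the positive end to the negative end, the number of beads of $K$ touching a gap labelled $+$ takes the values $1,2,\ldots,|K|$ in turn. So at most one position satisfies $v$, and we find it by counting the beads of $C_v\setminus K$ that touch a gap labelled $+$.
\end{proof}

It remains to see how signs behave under gluing.

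\begin{lemma}\label{lem:sign}
For each admissible labelling $\varphi$ there is an $\varepsilon(\varphi)\in\{+,-\}$ such that every solution glued from $\varphi$ and solutions $\lambda_w$ has sign $\varepsilon(\varphi)\prod_{w\in\ch(v)}\sgn(\lambda_w)$.
\end{lemma}
\begin{proof}
Divide the word of the glued solution into blocks, one possibly empty block for each piece. A block has odd length exactly if its piece switches, so $\varphi$ determines the parities of all block lengths. Exchanging two neighbouring blocks of lengths $p$ and $q$ multiplies the sign by $(-1)^{pq}$. Let $w_1,\ldots,w_d$ be the children of $v$, and let $W_j$ be the word of $\lambda_{w_j}$. A fixed sequence of such exchanges turns our word into $v\,W_1\cdots W_d$, and changes the sign by a factor that depends only on $\varphi$. The inversions of $v\,W_1\cdots W_d$ are those within the words $W_j$, together with those between different parts. The number of the latter depends only on $v$ and the sets $T_{w_j}$.
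\end{proof}

\subsection{The Algorithm}
For each colour $v$, Algorithm~\ref{alg:main} builds a table $L_v$ of solutions at $v$ that have pairwise different types. Each set $M_w$ in the algorithm therefore has at most two members, and if it has two, their signs are opposite.

\begin{algorithm}[ht]
\caption{Finding an $\alpha$-cut}\label{alg:main}
\begin{algorithmic}[1]
\For{each colour $v$, children before parents}
  \State $L_v\gets\emptyset$
  \For{each admissible labelling $\varphi$ of the frame of $v$}
    \For{each child $w$ of $v$}
      \State $M_w\gets\{\lambda\in L_w\mid\lambda\text{ agrees with }\varphi\text{ on the ends of the runs of }B_w\}$
    \EndFor
    \If{no $M_w$ is empty}
      \State glue a solution from $\varphi$ and one member of each $M_w$\label{line:first}
      \If{some $M_w$ has two members}
        \State glue a second solution, changing the choice for exactly one such $w$\label{line:second}
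      \EndIf
      \State add each glued solution to $L_v$, unless its type is already present
    \EndIf
  \EndFor
\EndFor
\State \Return the cut points of some $\lambda\in L_\rho$ that gives the leftmost gap the label $\sgn(\lambda)$, or ``none''
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
For every solution $\lambda$ at $v$, the table $L_v$ contains a solution of the same type.
\end{lemma}
\begin{proof}
We use induction from the leaves to the root. The solution $\lambda$ is glued from its restrictions $\varphi$ and $\lambda_w$, and $\varphi$ is admissible. Consider the iteration for $\varphi$. By induction, each $M_w$ contains a solution with the same sign as $\lambda_w$, so line~\ref{line:first} is reached. If every $M_w$ has a single member, the solution glued there has sign $\sgn(\lambda)$ by Lemma~\ref{lem:sign}. Otherwise, by the same lemma, lines~\ref{line:first} and~\ref{line:second} produce solutions of both signs. In either case we obtain a solution of sign $\sgn(\lambda)$ that agrees with $\lambda$ on the frame, and hence has the same type as $\lambda$.
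\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:fpt}]
The solutions at $\rho$ are the labellings of all gaps that satisfy every colour. By Observation~\ref{obs:labelling}, such a solution describes an $\alpha$-cut exactly if it gives the leftmost gap the label $\sgn(\lambda)$. This is a property of its type. So by Lemma~\ref{lem:correct}, the algorithm returns an $\alpha$-cut whenever one exists, and otherwise returns ``none''.

The tree, the runs and the frames can be computed in time $\bigO(nN)$. We store each table as a binary trie indexed by types, so that an access to $L_w$ takes time $\bigO(r_w)$. The sign of a word can be read off a cycle decomposition in time $\bigO(n)$. Thus each admissible labelling is processed in time $\bigO(N)$, and by Lemma~\ref{lem:admissible} we spend time $\bigO(4^\ell k_vN)$ on colour $v$. Each component of $C_v$ either begins a run of $B_v$ or directly follows a run of a child. Together with Lemma~\ref{lem:runs}, this gives
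\[
\sum_v k_v\;\le\;\sum_v\Big(r_v+\sum_{w\in\ch(v)}r_w\Big)\;\le\;2\sum_v r_v\;\le\;2(\ell+1)n.
\]
The total time is therefore $\bigO((\ell+1)\,4^\ell\,nN)$, which is $\bigO(nN)$ for $\ell=1$.
\end{proof}

\section{Conclusion and Further Directions}
We have shown that the tractability of \Splitting follows from the inequality in Lemma~\ref{lem:runs} by a direct dynamic program. The same program handles $(n-1+\ell)$-separable necklaces, and it does not need to be told $\ell$.

It is natural to ask whether the factor $4^\ell$ can be reduced. One may also ask whether the running time can be brought to the additive form $f(\ell)+\mathrm{poly}(N)$ with $f$ single-exponential. For fair splitting, an additive bound with $f(\ell)=2^{\bigO(\ell\log\ell)}$ is given in~\cite{BSW}. Finally, our argument depends on the beads lying on a line, so it does not address the complexity of $\alpha$-Ham Sandwich for general well-separated point sets.

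\end{document}
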